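\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{\noindent}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\bf Quantum Schubert Calculus by Row Reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\nt {\bf 1. Introduction:}
Multiplication in the cohomology of a Grassmannian is governed by two
formulas, those of Giambelli and Pieri. Hodge \cite{Ho} proved the second
by linear algebra: he placed two flags opposite each other and wrote down
the one subspace that satisfies the three Schubert conditions.

Bertram \cite{Be} extended both formulas to the small quantum cohomology
ring, where maps from $\PP^1$ take the place of subspaces. His proof is
based on the geometry of the quot scheme. Buch \cite{Bu} later found a much
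shorter one, which reduces the problem to classical Schubert calculus on
other Grassmannians and to the associativity of the quantum product.

In this paper we show that no such reduction is needed. After row
reduction of a polynomial matrix, Hodge's argument applies to the maps
themselves. One chain of inequalities gives quantum Pieri in all degrees,
degree zero included, and one dimension count gives quantum Giambelli.

\bigskip

We first recall the classical theory, for which \cite{GH} is a reference.

\begin{tabbing}
Let: \= $V$ be a complex vector space of dimension $n=k+\ell$, with $k,\ell\ge1$,\\
\> $V_1\subset\dots\subset V_n=V$ be a full flag,\\
\> $G=G(\ell,n)$ be the Grassmannian of $\ell$-planes $\Lambda\subset V$.
\end{tabbing}

Each $\vec a=(a_1,\dots,a_\ell)$ with $k\ge a_1\ge\dots\ge a_\ell\ge0$
indexes a Schubert variety
$$W_{\vec a}=\{\Lambda\in G\mid \dim(\Lambda\cap V_{k+i-a_i})\ge i
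\ \text{ for } 1\le i\le \ell\}$$
of codimension $|\vec a|=\sum a_i$. The classes $\sigma_{\vec a}$ of these
varieties are a basis of $H^*(G,\C)$. The Poincar\'e dual basis consists of
the $\sigma_{\vec a^c}$, where $\vec a^c=(k-a_\ell,\dots,k-a_1)$.
We abbreviate $(a,0,\dots,0)$ to $a$, and put $\sigma_a=0$ unless
$0\le a\le k$. A translate of $W_a$ is thus the set of planes containing a
nonzero vector of a given subspace $A$ of dimension $k+1-a$.

\medskip

\nt {\bf Giambelli's Formula:}
$\sigma_{\vec a}=\Delta_{\vec a}(\sigma_*):=
\det(\sigma_{a_i+j-i})_{1\le i,j\le\ell}$ in $H^*(G,\C)$.

\medskip

If $\sum|\vec a_j|=\dim G+nd$, the Gromov-Witten number
$\langle W_{\vec a_1},\dots,W_{\vec a_N}\rangle_d$ counts the maps
$f:\PP^1\to G$ of Pl\"ucker degree $d$ that send general points
$p_1,\dots,p_N$ into general translates of
$W_{\vec a_1},\dots,W_{\vec a_N}$ respectively. Otherwise it is zero.
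As in \cite{Be}, the quantum product of any number of Schubert classes is
$$\sigma_{\vec a_1}*\dots*\sigma_{\vec a_N}=\sum_{d\ge0}\sum_{\vec b}
\langle W_{\vec b^c},W_{\vec a_1},\dots,W_{\vec a_N}\rangle_d\ q^d\,
\sigma_{\vec b}.$$
The terms with $d=0$ make up the cup product. By the associativity theorem
(\cite{RT}, \cite{KM}) these are the products in a ring $QH^*(G)$, but we
will make no use of that theorem. In \S3 we prove Bertram's two formulas
from the definition:

\medskip

\nt {\bf Quantum Giambelli:} The identity
$$\sigma_{\vec a}=\Delta_{\vec a}(\sigma_*)$$
remains true when the determinant is expanded with the quantum product.

\medskip

\nt {\bf Quantum Pieri:} For $0\le a\le k$,
$$\sigma_a*\sigma_{\vec a}=\sum_{\vec b}\sigma_{\vec b}
+q\sum_{\vec c}\sigma_{\vec c},$$
the sums being taken over all $\vec b$ and $\vec c$ with
\begin{align*}
|\vec b|&=a+|\vec a|, &
&k\ge b_1\ge a_1\ge b_2\ge\dots\ge b_\ell\ge a_\ell,\\
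|\vec c|&=a+|\vec a|-n, &
&a_1-1\ge c_1\ge a_2-1\ge\dots\ge a_\ell-1\ge c_\ell\ge0.
\end{align*}

The only preparation is a normal form for maps, given in \S2. In \S4 we
illustrate the method on the product responsible for the quantum relation
in $QH^*(G)$.

\bigskip

\nt {\bf Final Remarks:}
The simplest earlier proof known to us is Buch's. It treats quantum Pieri
in three cases. Degree zero is the classical Pieri formula. Degrees
$d\ge2$ are excluded by transferring the Schubert conditions to
$G(\ell+d,n)$ and counting codimensions. In degree one, classical Pieri is
applied again on $G(\ell+1,n)$, and a line is reconstructed by a general
position argument. Quantum Giambelli is then deduced with the help of
associativity. Later approaches, such as \cite{BKT}, \cite{BM}, \cite{LL}
and \cite{LLSY}, aim at more general results and use more machinery.

The proof of quantum Pieri given here has a single case and never leaves
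$G$. It needs no transversality theorem, and it proves the classical Pieri
formula instead of quoting it. The proof of quantum Giambelli is
independent of quantum Pieri and of associativity. It quotes only the
classical Giambelli formula and Kleiman's bound for the dimension of an
intersection with a general translate.

\bigskip

\nt {\bf Acknowledgements:}
The ingredients have the following sources. For $d=0$ our proof of Pieri is
essentially Hodge's. The normal form of \S2 is known in coding theory,
where it gives the trellis-canonical generator matrices of a convolutional
code (\cite{ML}, \cite{LMX}). Polynomial matrices with rows supported on
intervals were used by Sottile and Sturmfels \cite{SS} and by Huber and
Verschelde \cite{HV}, following Ravi, Rosenthal and Wang \cite{RRW}, to
study curves meeting translates of the divisor $W_1$. The periodic form (2)
of the Pieri inequalities is equivalent to Postnikov's cylindric one
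\cite{P}. The bound in Corollary 2.3, and the idea of using it to prove
vanishing, are Buch's; our proof of quantum Giambelli is a many-point
variant of \cite[Lemma 3]{Bu}. What we believe to be new is that the normal
form yields the whole quantum Pieri formula, by way of the inequalities (3).

\bigskip

\nt {\bf 2. The Structure of a Map to the Grassmannian:}
In this section we put a map $f:\PP^1\to G$ into echelon form at $0$ and at
$\infty$ simultaneously.

Fix a basis $e_1,\dots,e_n$ of $V$ and extend it to a $\C$-basis
$e_1,e_2,\dots$ of the space $V[t]$ of polynomial vectors by the rule
$$e_{s+n}=t\,e_s.$$
Write $\bar s\in\{1,\dots,n\}$ for the residue of $s$ modulo $n$. The
{\it interval} of a nonzero $g\in V[t]$ is $[\alpha,\beta]$, where $\alpha$
and $\beta$ are the positions of its first and last nonzero coordinates.
Note that $\beta=\bar\beta+n\deg g$.

\medskip

\nt {\bf Definition 2.1:} A {\it frame} for $f$ is a list
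$g_1,\dots,g_\ell\in V[t]$ whose values at each $p\in\C$ are a basis of
$f(p)$. Let $[\alpha_i,\beta_i]$ be the interval of $g_i$. We have
$\alpha_i\le n$, since $g_i(0)\ne0$. The frame is {\it reduced} if the
$\alpha_i$ are distinct and the $\bar\beta_i$ are distinct.

\medskip

\nt {\bf Frame Lemma 2.2:} Every map $f:\PP^1\to G$ has a reduced frame.
For any reduced frame:

(i) $f(0)$ has a basis with first nonzero coordinates in positions $\alpha_i$,

(ii) $f(\infty)$ has a basis with last nonzero coordinates in positions
$\bar\beta_i$,

(iii) $\deg f=\sum\deg g_i$.

\medskip

{\bf Proof:} Frames exist because $\C[t]$ is a principal ideal domain, so
that vector bundles on the affine line are trivial. Take one whose
intervals have the least total length. Suppose $\alpha_i=\alpha_j$ or
$\bar\beta_i=\bar\beta_j$ for some $i\ne j$, labelled so that the interval
of $g_j$ is no longer than that of $g_i$. Then some shift
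$[\alpha_j+mn,\beta_j+mn]$ lies in $[\alpha_i,\beta_i]$ and shares an
endpoint with it. Here $m\ge0$, as $\alpha_j\le n$ and $\alpha_i\ge1$.
Subtracting a suitable scalar multiple of $t^mg_j$ from $g_i$ now gives a
shorter frame, which is a contradiction.

For (i), take the vectors $g_i(0)$. The leading coefficients of the $g_i$
have their last nonzero coordinates in the distinct positions
$\bar\beta_i$. They are therefore independent, and so span
$\lim_{t\to\infty}f(t)$, which is (ii). Their independence also shows that
the Pl\"ucker vector $g_1\wedge\dots\wedge g_\ell$ has degree
$\sum\deg g_i$. Since it has no zero in $\C$, this is (iii).
\hfill$\square$

\medskip

\nt {\bf Corollary 2.3} (\cite{Bu}){\bf :} If $\deg f=d$, then all the
planes $f(p)$ lie in one subspace $U\subset V$ of dimension at most $\ell+d$.

\medskip

{\bf Proof:} Let $U$ be spanned by the $\sum(1+\deg g_i)=\ell+d$
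coefficients of a reduced frame. \hfill$\square$

\bigskip

\nt {\bf 3. Quantum Schubert Calculus:}
We now prove the two formulas of \S1.

\medskip

{\bf Proof of Quantum Giambelli:}
We use Kleiman's theorem \cite{K} in the following form. If $X,Y\subset G$
are closed, then a general translate of $Y$ meets $X$ in dimension at most
$\dim X+\dim Y-\dim G$, and misses $X$ if this number is negative.

Each term of the determinant is, up to sign, a product of $\ell$ special
classes. By the classical formula it is enough to show that such a product
involves no positive power of $q$. So we must prove that
$$\langle W_{\vec b},W_{m_1},\dots,W_{m_\ell}\rangle_d=0
\quad\text{if } d>0 \text{ and } |\vec b|+\textstyle\sum m_i=\dim G+nd.$$
Let the general translates of the $W_{m_i}$ be given by subspaces $A_i$,
let $Z\subset G$ be the intersection of these translates, and consider the
closed set
$$Z'=\{\Lambda'\in G\mid\dim(\Lambda+\Lambda')\le\ell+d
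\ \text{ for some }\Lambda\in Z\}.$$
For fixed $\Lambda$, the planes $\Lambda'$ with
$\dim(\Lambda+\Lambda')=\ell+r$ depend on at most $r(n-r)$ parameters:
$r(k-r)$ for the sum, and $r\ell$ for $\Lambda'$ inside it. This is less
than $nd$ for $0\le r\le d$. Hence $Z'$ is empty or
$$\dim Z'<\dim Z+nd\le\dim G-\textstyle\sum m_i+nd=|\vec b|,$$
and a general translate of $W_{\vec b}$ misses $Z'$.

Now let $f$ be a map of degree $d$ such that each $f(p_i)$ contains a
nonzero vector of $A_i$. These $\ell$ vectors lie in the space $U$ of
Corollary 2.3, hence in some $\ell$-plane $\Lambda\subset U$. Then
$\Lambda\in Z$, and $\Lambda+f(p)\subset U$ for all $p$. So the whole image
of $f$ lies in $Z'$, and cannot meet the translate of $W_{\vec b}$.
\hfill$\square$

\bigskip

{\bf Proof of Quantum Pieri:}
We compute the coefficient
$\langle W_{\vec b^c},W_a,W_{\vec a}\rangle_d$ of $q^d\sigma_{\vec b}$ for
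any $d\ge0$ and $\vec b$ with $|\vec b|+nd=a+|\vec a|$. Put
$$x_i=k+i-b_i,\qquad y_i=k+i-a_i\qquad(1\le i\le\ell),$$
and $x_{\ell+1}=x_1+n$, $y_{\ell+1}=y_1+n$. The condition on $d$ and
$\vec b$ becomes
\begin{equation}
nd+\sum_{i=1}^\ell(y_i-x_i)=a.
\end{equation}
We claim that the coefficient is $1$ if
\begin{equation}
d\le1\quad\text{and}\quad x_i\le y_{i+d}<x_{i+1}\ \text{ for }1\le i\le\ell,
\end{equation}
and is $0$ otherwise.

This is the formula of \S1. Indeed, the inequalities involving
$x_{\ell+1}$ or $y_{\ell+1}$ alone always hold. The others read
$b_i\ge a_i\ge b_{i+1}$ when $d=0$, and $a_i-1\ge b_i\ge a_{i+1}-1$ when
$d=1$.

\medskip

{\bf Proof of the claim:}
Take the three points to be $0,1,\infty$. Two general flags are the
standard and opposite flags of some basis $e_1,\dots,e_n$. So we are
counting the maps of degree $d$ such that, for all $i$,
\begin{gather*}
\dim\big(f(0)\cap\spn(e_{x_i},\dots,e_n)\big)\ge\ell+1-i,\\
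\dim\big(f(\infty)\cap\spn(e_1,\dots,e_{y_i})\big)\ge i,
\end{gather*}
and $f(1)\cap A\ne0$. Here $A$ is a general subspace of dimension $k+1-a$,
so it is complementary to every coordinate subspace of dimension
$\ell+a-1$. Write $\supp v$ for the set of positions of the nonzero
coordinates of $v\in V$. Then:

\medskip

\nt $(\dagger)$ {\it Every nonzero $v\in A$ has $|\supp v|\ge\ell+a$, and
every set of $\ell+a$ positions is the support of a vector of $A$, unique
up to scale.}

\medskip

Suppose $f$ is one of the maps to be counted, and take a reduced frame with
$\alpha_1<\dots<\alpha_\ell$. By (i) and (ii) of the Frame Lemma, the
conditions at $0$ and $\infty$ say exactly that $\alpha_i\ge x_i$ and that
the $i$th smallest of the $\bar\beta_j$ is at most $y_i$. Choose a nonzero
vector $v=\sum\lambda_ig_i(1)$ in $A$. The support of $g_i(1)$ consists of
residues of integers in $[\alpha_i,\beta_i]$. So $(\dagger)$, (iii) and (1)
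give
\begin{equation}
\ell+a\ \le\ |\supp v|\ \le\ \sum_{i=1}^\ell(\beta_i-\alpha_i+1)
\ \le\ \ell+nd+\sum_{i=1}^\ell(y_i-x_i)\ =\ \ell+a,
\end{equation}
and equality holds throughout.

Equality in the third step means that $\alpha_i=x_i$ and that the
$\bar\beta_i$ are $y_1,\dots,y_\ell$ in some order. Equality in the second
means that the intervals cover $\supp v$ exactly once modulo $n$, and that
no $\lambda_i$ vanishes. In particular each interval stops before the next
one begins:
$$x_i\le\beta_i<x_{i+1}\qquad(1\le i\le\ell).$$
Thus $\beta_1<\dots<\beta_\ell<\beta_1+n$, only $\beta_\ell$ can exceed
$n$, and $\beta_\ell<2n$. Hence $d=\deg g_\ell\le1$ and $\beta_i=y_{i+d}$,
which proves (2). Moreover, the intervals are now known, and by $(\dagger)$
they determine $v=\sum v_se_s$ up to scale. Since they do not overlap
modulo $n$, the frame is obtained by cutting $v$ into pieces:
\begin{equation}
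\lambda_ig_i=\sum_{s=x_i}^{y_{i+d}}v_{\bar s}\,e_s.
\end{equation}
So there is at most one map.

Conversely, assume (2). The intervals $[x_i,y_{i+d}]$ are disjoint and lie
in $[x_1,x_1+n-1]$, so by (1) they occupy exactly $\ell+a$ residues. Take
$v\in A$ with this support, and define the $g_i$ by (4) with $\lambda_i=1$.
At each $p\in\C$ the vectors $g_i(p)$ are nonzero and have disjoint
supports. They define a map $\C\to G$, which extends to $f:\PP^1\to G$
because $G$ is projective, and they are a reduced frame for $f$. By the
Frame Lemma, $f$ has degree $d$ and satisfies the conditions at $0$ and
$\infty$. Finally $v=\sum g_i(1)$ lies in $f(1)\cap A$. \hfill$\square$

\medskip

\nt {\bf Remark 3.1:} One may prefer to expand the Giambelli determinant by
repeated pairwise products. Associativity says that the result is the same,
but Buch's argument \cite{Bu} shows this directly. If $\vec a$ has
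$r<\ell$ nonzero parts, then by quantum Pieri $\sigma_a*\sigma_{\vec a}$
has no $q$ term, and each $\vec b$ occurring in it has at most $r+1$
nonzero parts. By induction, a product
$\sigma_{m_1}*(\sigma_{m_2}*(\cdots*\sigma_{m_\ell}))$ equals the cup
product.

\bigskip

\nt {\bf 4. The Quantum Relation:}
Formula (4) exhibits the map behind each term of quantum Pieri. Consider,
for example, the product
$$\sigma_k*\sigma_{(1,\dots,1)}=q,$$
which is the one degree one computation needed for the presentation of
$QH^*(G)$ due to Witten and to Siebert and Tian \cite{ST}. Here $x_i=k+i$
and $y_i=k+i-1$, so the intervals are the single points $k+1,\dots,n-1$
together with $[n,n+k]$. The space $A$ is spanned by a general vector $v$,
and the unique map is the line
$$f(t)=\spn\big(e_{k+1},\ \dots,\ e_{n-1},\
v_ne_n+t(v_1e_1+\dots+v_ke_k)\big).$$

\end{document}
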